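\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\us{\mathbf{s}}
\newcommand\II{\mathcal{I}}
\newcommand\ee{\varepsilon}
\newcommand\GL{\mathrm{GL}_2}
\newcommand\Id{\mathrm{Id}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Sturm{\mathit{Sturm}}
\newcommand\hlambda{\widehat{\lambda}}
\newcommand\homega{\widehat{\omega}}
\newcommand\AND{\quad\textrm{and}\quad}
\newcommand{\norm}[1]{\|#1\|}

\title[Exponents of Diophantine approximation: an elementary proof]{Exponents of Diophantine approximation in dimension two: an elementary proof of a theorem of Po\"els}
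\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Po\"els computed exponents of approximation in degree two for a class of real numbers built from Sturmian sequences of $2\times2$ integer matrices. We give a short proof of his theorem in full generality, covering unbounded partial quotients, arbitrary contents and the density statement. Parametric geometry of numbers is replaced by two direct arguments in which an integer scalar product is forced to vanish. The only theorem we quote is Jarn\'ik's identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real number which is neither rational nor quadratic. One may approximate $\xi$ and $\xi^2$ by fractions with the same denominator, look for integer polynomials of degree at most $2$ which are small at $\xi$, or approximate $\xi$ by roots of such polynomials. These problems lead respectively to the exponents $\lambda_2$, $\omega_2$, $\omega_2^*$, and to their uniform versions $\hlambda_2$, $\homega_2$, $\homega_2^*$ (see Section~\ref{sec:notation}). Roy \cite{Roy04} discovered that the uniform exponents can exceed their generic values. Bugeaud and Laurent \cite{BL} then computed all six exponents when the partial quotients of $\xi$ form a Sturmian characteristic word. If its slope is $[0;s_1,s_2,\dots]$ and $\us=(s_k)_{k\geq1}$, their formulas depend only on
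\[
  \sigma(\us):=\liminf_{k\to\infty}\frac{1}{[s_k;s_{k-1},\dots,s_1]}.
\]

Continued fractions correspond to products of matrices of determinant $\pm1$. Larger determinants were allowed by Roy \cite{Roy07} for the Fibonacci word, and by Po\"els \cite{Po20} for bounded $\us$, in both cases for matrices of bounded content. Po\"els removed these restrictions in \cite{Po22}. To state his result, we write $\norm{\cdot}$ for the maximum norm of a vector, a matrix or a polynomial. For $m\in\GL(\bQ)$, we let $\widetilde m$ be the positive multiple of $m$ whose entries are coprime integers. We also set
\[
  U\begin{pmatrix}a&b\\c&d\end{pmatrix}:=-c+(a-d)z+bz^2\in\bR[z].
\]

\begin{definition}[{\cite[Definition 1.2]{Po22}}]\label{def:sturm}
Let $\us$ be a sequence of positive integers and let $\sigma=\sigma(\us)$. A real number $\xi$, neither rational nor quadratic, belongs to $\Sturm(\us)$ if there are integer matrices $w_0,w_1,\ldots\in\GL(\bQ)$ such that, with $P_k:=U(\widetilde w_k)$,
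\begin{enumerate}[label=\rm(\roman*)]
\item\label{c1} $w_{k+1}=w_k^{s_{k+1}}w_{k-1}$ for $k\geq1$, and $w_0w_1-w_1w_0$ is invertible;
\item\label{c2} $\norm{w_k^{\ell+1}w_{k-1}}\geq c\norm{w_k}\norm{w_k^\ell w_{k-1}}$ for $k\geq1$ and $0\leq\ell\leq s_{k+1}$, with a constant $c>0$;
\item\label{c3} $P_k(\xi)/\norm{P_k}\to0$ as $k\to\infty$;
\item\label{c4} $|\det\widetilde w_k|\leq\norm{\widetilde w_k}^{\sigma/(1+\sigma)+o(1)}$ as $k\to\infty$.
\end{enumerate}
\end{definition}

Our purpose is to give a short proof of the main result of \cite{Po22}, namely its Theorem~1.3.

\begin{theorem}[Po\"els]\label{thm:main}
Let $\us$ be any sequence of positive integers and let $\sigma=\sigma(\us)$. One can attach to each $\xi\in\Sturm(\us)$ a number $\delta=\delta(\xi)\in[0,\sigma/(1+\sigma)]$ such that
\begin{gather*}
  \homega_2(\xi)=\homega_2^*(\xi)=1+(1-\delta)(1+\sigma),\qquad
  \hlambda_2(\xi)=\frac{(1-\delta)(1+\sigma)}{1+(1-\delta)(1+\sigma)},\\
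  \omega_2(\xi)=\omega_2^*(\xi)=\frac{2-\delta}{\sigma}+1-\delta,\qquad
  1-\delta\leq\lambda_2(\xi)\leq\max\Big(1-\delta,\frac1{1-\delta+\sigma}\Big).
\end{gather*}
The values $\delta(\xi)$ are dense in $[0,\sigma/(1+\sigma)]$. Put $h(\sigma)=\sigma/2+1-\sqrt{(\sigma/2)^2+1}$. If $\delta\leq h(\sigma)$, then $\lambda_2(\xi)=1-\delta$. If $\delta<h(\sigma)$, then also
\[
  \hlambda_{\min}(\xi)=\frac{(1-\delta)(1+\sigma)}{2+\sigma}.
\]
\end{theorem}

Here $(2-\delta)/\sigma=\infty$ when $\sigma=0$. The exponent $\hlambda_{\min}$ was introduced in \cite{PoNew}, following Fischler \cite{Fi}.

\medskip

The proof in \cite{Po22} passes to a second description of $\Sturm(\us)$ by symmetric matrices, and rebuilds a normalized sequence $(w_k)$ from it. It controls the contents by solving perturbed linear recurrences, and takes its approximation estimates from \cite{Po20}. It then constructs a $3$-system and compares it with the successive minima of a family of convex bodies. The density statement is drawn from \cite{Po20}.

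We work with Definition~\ref{def:sturm} directly, and the upper bounds for the exponents come from two observations.
\begin{itemize}
\item An integer polynomial which is too small at $\xi$ must be proportional to both $P_{k-1}$ and $P_k$ for some $k$, hence zero (Lemma~\ref{lem:poly}).
\item A good simultaneous approximation must be orthogonal to two explicit polynomials, and these determine it (Lemma~\ref{lem:points}).
\end{itemize}
Both arguments use only \emph{upper} bounds for the norms and values of our polynomials, so the contents of these polynomials play no role. The contents of the matrices are absorbed into two submultiplicative heights. Neither argument treats unbounded $\us$ or the endpoint $\delta=\sigma/(1+\sigma)$ separately. The second description of $\Sturm(\us)$, which \cite{Po22} also uses for its applications, is not needed and is not reproved here.

Several ingredients come from earlier work. Up to scalars, our points and polynomials are those of \cite{Roy07,Po20,Po22}. The identities of Section~\ref{sec:comm} appear in another form in \cite[\S3.3]{Po22}. Proposition~\ref{prop:est} is a weaker version of the estimates of \cite[\S4.3]{Po22}, and the two cases at the end of the proof of Lemma~\ref{lem:heights} are those of \cite[\S4.2]{Po22}. Lemma~\ref{lem:sub} is known for subadditive functions of Sturmian words, see \cite[\S6]{Lenz} and \cite[Proposition~5.38]{Sell}. The telescoping in Lemma~\ref{lem:phi} and the first step of Lemma~\ref{lem:poly} follow Roy's treatment of the Fibonacci case \cite[\S\S6--7]{Roy07}. The use of Jarn\'ik's identity, and of a congruence to keep the examples primitive, is also taken from \cite{Roy07}.

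\medskip

Section~\ref{sec:notation} fixes the notation. We construct the approximations in Section~\ref{sec:comm} and estimate them in Section~\ref{sec:est}. The theorem is proved in Section~\ref{sec:appl}.

\section{Notation}\label{sec:notation}

Given $\xi\in\bR$, put $\Xi=(1,\xi,\xi^2)$ and $L(\bx)=\norm{\bx\wedge\Xi}$ for $\bx=(x_0,x_1,x_2)\in\bR^3$. We identify a polynomial $P$ of degree at most $2$ with its vector of coefficients, so that $P(\xi)=P\cdot\Xi$. The identities $P\cdot\bx=x_0P(\xi)+P\cdot(\bx-x_0\Xi)$ and $(P\wedge Q)\wedge\Xi=P(\xi)Q-Q(\xi)P$ give
\begin{align}
  |P\cdot\bx|&\leq\norm{\bx}\,|P(\xi)|+2\norm{P}L(\bx),\label{eq:dot}\\
  L(P\wedge Q)&\leq\norm{P}\,|Q(\xi)|+\norm{Q}\,|P(\xi)|.\label{eq:wedge}
\end{align}

Suppose that $\xi$ is neither rational nor quadratic, and consider the three systems
\[
  \begin{cases}\norm{\bx}\leq X\\ L(\bx)\leq X^{-\eta}\end{cases}\qquad
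  \begin{cases}\norm{P}\leq X\\ |P(\xi)|\leq X^{-\eta}\end{cases}\qquad
  \begin{cases}H(\alpha)\leq X\\ H(\alpha)|\xi-\alpha|\leq X^{-\eta}.\end{cases}
\]
The unknowns are $\bx,P\in\bZ^3\setminus\{0\}$ and an algebraic number $\alpha$ of degree at most $2$, with $H(\alpha)$ the norm of its minimal polynomial over $\bZ$. The suprema of the $\eta$ for which these systems are solvable for arbitrarily large $X$ are respectively $\lambda_2(\xi)$, $\omega_2(\xi)$, $\omega_2^*(\xi)$. Requiring solutions for all large $X$ defines $\hlambda_2(\xi)$, $\homega_2(\xi)$, $\homega_2^*(\xi)$. For $0\leq\mu<\lambda_2(\xi)$, the exponent $\hlambda_\mu(\Xi)$ is defined like $\hlambda_2(\xi)$ with the extra constraint $L(\bx)\leq\norm{\bx}^{-\mu}$. Its limit as $\mu$ increases to $\lambda_2(\xi)$ is $\hlambda_{\min}(\xi)$.

If $|\xi-\alpha|\leq1$, the minimal polynomial $P$ of $\alpha$ satisfies $|P(\xi)|\ll H(\alpha)|\xi-\alpha|$. Hence
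\begin{equation}\label{eq:star}
  \omega_2^*(\xi)\leq\omega_2(\xi)\AND\homega_2^*(\xi)\leq\homega_2(\xi).
\end{equation}
Jarn\'ik's identity \cite[Theorem 1]{Ja}, valid for every such $\xi$, is
\begin{equation}\label{eq:jarnik}
  \hlambda_2(\xi)=1-1/\homega_2(\xi).
\end{equation}

Now let $\xi$ be any real number and let $u$ be the row vector $(\xi,-1)$. Then $U(m)(\xi)=\det(u,um)$ for every $2\times2$ matrix $m$. We attach to $\bx\in\bR^3$ the matrix
\[
  [\bx]:=\begin{pmatrix}-x_1&x_0\\-x_2&x_1\end{pmatrix}.
\]
Since $u[\bx]=(x_2-\xi x_1,\ \xi x_0-x_1)$, we have $\norm{u[\bx]}\asymp L(\bx)$. For $m\in\GL(\bQ)$ we set
\[
  H(m)=\norm{\widetilde m},\quad D(m)=|\det\widetilde m|,\quad
  E(m)=\frac{\norm m^2}{|\det m|}=\frac{H(m)^2}{D(m)},\quad
  \varphi(m)=\frac{\norm{um}}{\norm m}.
\]
These four quantities do not change when $m$ is multiplied by a non-zero rational number. Moreover
\begin{equation}\label{eq:submult}
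  1\leq H(mm')\leq2H(m)H(m')\AND 1\leq D(mm')\leq D(m)D(m').
\end{equation}
For a fixed $K\in\GL(\bQ)$, writing $m=(mK)K^{-1}$ for the lower bounds, we get
\begin{equation}\label{eq:fixed}
  F(mK)\asymp F(m)\qquad\text{for }F=H,\ D,\ E,\ \varphi.
\end{equation}

Finally, given $\us$, we put $p_0=1$, $p_1=s_1$, $p_{k+1}=s_{k+1}p_k+p_{k-1}$ and $r_k=p_{k-1}/p_k$. Then $1/r_k=[s_k;\dots,s_1]$, so that
\[
  0<r_k\leq1\AND\liminf_{k\to\infty}r_k=\sigma.
\]
Implied constants may depend on $\xi$, $\us$ and $(w_k)$. Estimates involving two indices $k,\ell$ hold as $k\to\infty$, uniformly in $\ell$.

\section{Commutators in Sturmian sequences of matrices}\label{sec:comm}

In this section we construct our points and polynomials, using only condition~\ref{c1}. For $k\geq1$ and $\ell\geq0$, set
\[
  m_{k,\ell}:=w_k^\ell w_{k-1}\AND g_k:=(w_kw_{k-1})^{-1}w_{k-1}w_k.
\]

\begin{lemma}\label{lem:comm}
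We have $m_{k,\ell}w_k=m_{k,\ell+1}g_k$ and $g_{k+1}=g_k^{-1}$. In particular $g_k$ takes at most two values. Moreover $\Id-g_k$ is invertible.
\end{lemma}

\begin{proof}
The first identity is $w_{k-1}w_k=w_kw_{k-1}g_k$ multiplied on the left by $w_k^\ell$. For $\ell=s_{k+1}$ it reads $w_{k+1}w_k=w_kw_{k+1}g_k$, which is the second one. By \ref{c1}, the matrix $\Id-g_1=(w_1w_0)^{-1}(w_1w_0-w_0w_1)$ is invertible, and then so is $\Id-g_1^{-1}$.
\end{proof}

Expanding both sides shows that $[U(A)\wedge U(B)]=AB-BA$ for all $2\times2$ matrices $A,B$. With Lemma~\ref{lem:comm}, this gives for $\ell\geq1$
\begin{equation}\label{eq:key}
  [U(w_k)\wedge U(m_{k,\ell-1})]=m_{k,\ell}(\Id-g_k).
\end{equation}
In particular, the cross product on the left is non-zero.

\begin{definition}
Let $\II$ be the set of pairs $(k,\ell)$ with $k\geq1$ and $1\leq\ell\leq s_{k+1}$, ordered lexicographically. For $(k,\ell)\in\II$, we put $Q_{k,\ell}:=U(\widetilde m_{k,\ell-1})$, and we choose a primitive point $\by_{k,\ell}\in\bZ^3$ proportional to $P_k\wedge Q_{k,\ell}$.
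\end{definition}

Thus $P_k$ and $Q_{k,\ell}$ are linearly independent integer polynomials, both orthogonal to $\by_{k,\ell}$. Note that $Q_{k,1}=P_{k-1}$.

\section{Estimates for Sturmian sequences}\label{sec:est}

In this section, $\xi$ is any real number and $(w_k)$ is a sequence of integer matrices in $\GL(\bQ)$. We assume that
\begin{equation}\label{eq:hyp}
  \text{conditions \ref{c1}--\ref{c4} hold}\AND H(w_k)\to\infty.
\end{equation}
The last requirement is automatic if $\xi$ is neither rational nor quadratic. Indeed, \ref{c3} then prevents any polynomial from occurring infinitely often among the $P_k$, and $\norm{P_k}\leq2H(w_k)$. Our goal is the following result, proved in \S\ref{sub:proofest}.

\begin{proposition}\label{prop:est}
The ratio $\log D(w_k)/\log H(w_k)$ has a limit $\delta\in[0,\sigma/(1+\sigma)]$. There is $\beta>0$ such that, with $W_k:=e^{\beta p_k}$ and $Y_{k,\ell}:=W_k^\ell W_{k-1}$, we have for $(k,\ell)\in\II$
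\begin{align}
  \norm{\by_{k,\ell}}&=Y_{k,\ell}^{1+o(1)}, & L(\by_{k,\ell})&=Y_{k,\ell}^{\delta-1+o(1)},\label{eq:y}\\
  \norm{Q_{k,\ell}}&\leq Y_{k,\ell-1}^{1+o(1)}, & |Q_{k,\ell}(\xi)|&\leq Y_{k,\ell}^{\delta-1+o(1)}W_k^{-1}.\label{eq:Q}
\end{align}
\end{proposition}

By \ref{c4} we have $E(w_k)\geq H(w_k)$ for large $k$. Hence $E(w_k)\to\infty$, a fact that we use repeatedly.

\subsection{Growth of the heights}

\begin{lemma}\label{lem:sub}
If $a_k\geq0$ for $k\geq0$ and $a_{k+1}\leq s_{k+1}a_k+a_{k-1}$ for $k\geq1$, then $a_k/p_k$ converges.
\end{lemma}

\begin{proof}
Put $x_k=a_k/p_k$ and $M_k=\max(x_{k-1},x_k)$. Then $x_{k+1}$ is at most a weighted mean of $x_k$ and $x_{k-1}$ in which $x_k$ has weight $s_{k+1}p_k/p_{k+1}\geq1/2$. Therefore $M_{k+1}\leq(x_k+M_k)/2\leq M_k$. So $(M_k)$ converges, and $2M_{k+1}-M_k\leq x_k\leq M_k$.
\end{proof}

\begin{lemma}\label{lem:heights}
There are $\beta>0$ and $\delta\in[0,\sigma/(1+\sigma)]$ such that, with $Y_{k,\ell}$ as above,
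\[
  H(m_{k,\ell})=Y_{k,\ell}^{1+o(1)}\AND D(m_{k,\ell})=Y_{k,\ell}^{\delta+o(1)}\qquad(0\leq\ell\leq s_{k+1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:submult}, Lemma~\ref{lem:sub} applies to $\log(2H(w_k))$ and to $\log D(w_k)$. Call the two limits $\beta$ and $\beta'$. Iterating \ref{c2}, we find
\begin{equation}\label{eq:E}
  \big(c^2E(w_k)\big)^\ell E(w_{k-1})\leq E(m_{k,\ell})\leq\big(4E(w_k)\big)^\ell E(w_{k-1}).
\end{equation}
In particular $e_k:=\log(c^2E(w_k))$ satisfies $e_{k+1}\geq s_{k+1}e_k+e_{k-1}$. As $e_k>0$ for large $k$, induction gives $e_k\gg p_k$. Since $E\leq H^2$, we get $\beta>0$. Put $\delta=\beta'/\beta$, which lies in $[0,\sigma/(1+\sigma)]$ by \ref{c4}. Then $H(w_k)=W_k^{1+o(1)}$ and $D(w_k)=W_k^{\delta+o(1)}$, and \eqref{eq:E} yields $E(m_{k,\ell})=Y_{k,\ell}^{2-\delta+o(1)}$.

Since $H^2=DE$, it remains to estimate $D(m_{k,\ell})$. By \eqref{eq:submult},
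\[
  1\leq D(m_{k,\ell})\leq D(w_k)^\ell D(w_{k-1})=Y_{k,\ell}^{\delta+o(1)},
\]
which suffices if $\delta=0$. If $\delta>0$, then $\sigma>0$, so $p_{k+1}\ll p_{k-1}$. Applying \eqref{eq:submult} to $w_{k+1}=w_k^{s_{k+1}-\ell}m_{k,\ell}$, we then obtain
\[
  D(m_{k,\ell})\geq D(w_{k+1})D(w_k)^{\ell-s_{k+1}}=Y_{k,\ell}^\delta W_{k+1}^{o(1)}=Y_{k,\ell}^{\delta+o(1)}.\qedhere
\]
\end{proof}

\subsection{Rate of convergence}

\begin{lemma}\label{lem:phi}
We have $\varphi(m_{k,\ell})\asymp1/E(m_{k,\ell})$ for $(k,\ell)\in\II$.
\end{lemma}

\begin{proof}
For any $m$ we have $|\det m|=|\det((1,0)m,um)|\leq2\norm m\norm{um}$, which is the lower bound. For the upper bound, we use the identity
\[
  (umv)(u'mv')-(umv')(u'mv)=\det(u,u')\det(m)\det(v,v'),
\]
valid for any row $u'$ and any columns $v,v'$. Given a matrix $b$, choose coordinate vectors $u',v$ and a column $v'$ of $b$ with $|umv|=\norm{um}$ and $|u'mv'|=\norm{mb}$. We obtain
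\begin{equation}\label{eq:step}
  \norm{um}\norm{mb}\leq\norm{umb}\norm m+\norm u\,|\det m|\,\norm b.
\end{equation}

Let $m=m_{k,\ell}$, and let $m'$ be the next matrix in the order of $\II$. If $\ell<s_{k+1}$, then $m'=w_km=mw_kg_k^{-1}$. If $\ell=s_{k+1}$, then $m'=w_{k+1}w_k=mw_k$. In both cases $m'=mb$ with $\norm b\ll\norm{w_k}$, and $\norm{m'}\geq c\norm{w_k}\norm m$ by \ref{c2}. Dividing \eqref{eq:step} by $\norm m\norm{m'}$, we get for large $k$
\[
  \varphi(m)\leq\varphi(m')+O\big(1/E(m)\big),\qquad\text{while}\quad E(m')\geq c^2E(w_k)E(m)\geq2E(m).
\]
Summing a geometric series gives $\varphi(m)\leq\varphi(m_{j,1})+O(1/E(m))$, uniformly in $j>k$. Finally, by \eqref{eq:key}, \eqref{eq:wedge} and \ref{c3},
\[
  \norm{um_{j,1}}\ll L\big(U(w_j)\wedge U(w_{j-1})\big)=o\big(\norm{w_j}\norm{w_{j-1}}\big).
\]
By \ref{c2}, this means that $\varphi(m_{j,1})\to0$ as $j\to\infty$.
\end{proof}

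\subsection{Proof of Proposition~\ref{prop:est}}\label{sub:proofest}

Take $\beta$ and $\delta$ from Lemma~\ref{lem:heights}, and write $m=m_{k,\ell}$ and $\by=\by_{k,\ell}$. By \eqref{eq:key}, $[\by]$ is a primitive integer matrix proportional to $m(\Id-g_k)$. Since $\Id-g_k$ takes at most two values, both in $\GL(\bQ)$, we deduce from \eqref{eq:fixed} and Lemma~\ref{lem:phi} that
\[
  \norm\by\asymp H(m)\AND L(\by)\asymp\varphi(m)H(m)\asymp D(m)/H(m).
\]
Lemma~\ref{lem:heights} now gives \eqref{eq:y}.

Next, put $a=\widetilde m_{k,\ell-1}$, so that $Q_{k,\ell}=U(a)$ has norm at most $2\norm a$. By Lemma~\ref{lem:comm}, $aw_k$ is proportional to $mg_k$. Hence
\[
  |\det w_k|\,|Q_{k,\ell}(\xi)|=|\det(uw_k,uaw_k)|\ll\varphi(w_k)\varphi(m)\norm{w_k}^2\norm a.
\]
Lemma~\ref{lem:phi}, applied to $m$ and to $w_k=m_{k-1,s_k}$, turns this into $|Q_{k,\ell}(\xi)|\ll\norm a/E(m)$. As $\norm a=Y_{k,\ell-1}^{1+o(1)}$ and $E(m)=Y_{k,\ell}^{2-\delta+o(1)}$, we obtain \eqref{eq:Q}. \qed

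\section{Application to the Diophantine exponents}\label{sec:appl}

We treat the polynomial problem in \S\ref{sub:poly} and the simultaneous problem in \S\ref{sub:sim}. In both we assume \eqref{eq:hyp} and keep the notation of Proposition~\ref{prop:est}. The proof of the theorem is completed in \S\ref{sub:proof}.

\subsection{Polynomials and algebraic numbers}\label{sub:poly}

Put $\nu_k:=1+(1-\delta)(1+r_k)$. Then
\begin{equation}\label{eq:nu}
  \liminf_{k\to\infty}\nu_k=1+(1-\delta)(1+\sigma)\geq2\AND
  \limsup_{k\to\infty}\frac{\nu_k}{r_k}=\frac{2-\delta}{\sigma}+1-\delta,
\end{equation}
where the inequality is equivalent to $\delta\leq\sigma/(1+\sigma)$. For $\ell=1$, Proposition~\ref{prop:est} reads
\begin{equation}\label{eq:l=1}
\begin{aligned}
  \norm{\by_{k,1}}&=W_k^{1+r_k+o(1)}, &\qquad L(\by_{k,1})&=W_k^{1-\nu_k+o(1)},\\
  \norm{P_{k-1}}&\leq W_{k-1}^{1+o(1)}, & |P_{k-1}(\xi)|&\leq W_k^{-\nu_k+o(1)}.
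\end{aligned}
\end{equation}

\begin{lemma}\label{lem:poly}
Let $0<\ee<1$. If $k$ is large enough, every non-zero $P\in\bZ^3$ with $\norm P\leq W_k^{1-\ee}$ satisfies $|P(\xi)|\geq W_k^{-\nu_k-\ee}$. In particular, $\xi$ is neither rational nor quadratic.
\end{lemma}

\begin{proof}
Let $P\in\bZ^3$ satisfy $\norm P\leq W_k^{1-\ee}$ and $|P(\xi)|<W_k^{-\nu_k-\ee}$, and write $\by=\by_{k,1}$. By \eqref{eq:dot}, \eqref{eq:l=1} and \eqref{eq:nu},
\[
  |P\cdot\by|\leq W_k^{2-\nu_k-\ee+o(1)}<1,
\]
so $P\cdot\by=0$. The polynomials $P_{k-1}$ and $P_k$ are also orthogonal to the primitive point $\by$. Therefore $P\wedge P_{k-1}$ and $P\wedge P_k$ are integer multiples of $\by$. The first one vanishes, because
\[
  \norm{P\wedge P_{k-1}}\leq W_k^{1+r_k-\ee+o(1)}<\norm\by.
\]
For the second one, \eqref{eq:l=1} with $k+1$ in place of $k$ and the bound $\nu_k\leq3-2\delta$ give
\[
  |P_k(\xi)|\leq W_{k+1}^{\delta-2+o(1)}W_k^{\delta-1}\leq W_k^{2\delta-3+o(1)}\leq W_k^{-\nu_k+o(1)}.
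\]
By \eqref{eq:wedge} we get $L(P\wedge P_k)\leq W_k^{1-\nu_k-\ee+o(1)}<L(\by)$, so $P\wedge P_k$ vanishes too. Since $P_{k-1}$ and $P_k$ are linearly independent, $P=0$.
\end{proof}

\begin{lemma}\label{lem:root}
For large $k$, the polynomial $P_k$ has a real root $\alpha_k$ with $H(\alpha_k)\ll\norm{P_k}$ and $H(\alpha_k)|\xi-\alpha_k|\ll|P_k(\xi)|$.
\end{lemma}

\begin{proof}
Condition \ref{c2} with $\ell=0,1$ gives $\norm{w_k^2w_{k-1}}\geq c^2\norm{w_k}^2\norm{w_{k-1}}$. So $w=\widetilde w_k$ satisfies $\norm{w^2}\gg\norm w^2$. Since $w^2=\Tr(w)w-\det(w)\Id$ and $\det w=o(\norm w^2)$, we get $|\Tr(w)|\gg\norm w$. The discriminant of $P_k$ is thus
\[
  P_k'(\xi)^2-2P_k''(\xi)P_k(\xi)=\Tr(w)^2-4\det w\gg\norm{P_k}^2.
\]
Hence the roots of $P_k$ are real, and $|P_k'(\xi)|\gg\norm{P_k}$ by \ref{c3}. The root $\alpha_k$ nearest to $\xi$ satisfies $|\xi-\alpha_k|\leq2|P_k(\xi)/P_k'(\xi)|$. Its minimal polynomial divides $P_k$, so $H(\alpha_k)\ll\norm{P_k}$.
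\end{proof}

\begin{proposition}\label{prop:omega}
We have $\homega_2(\xi)=\homega_2^*(\xi)=\liminf\nu_k$ and $\omega_2(\xi)=\omega_2^*(\xi)=\limsup\nu_k/r_k$.
\end{proposition}

\begin{proof}
Fix $0<\ee<1$, and recall that $W_{k-1}=W_k^{r_k}$. We use Lemma~\ref{lem:poly} first at $X=W_k^{1-\ee}$, then for all $X\in[W_{k-1}^{1-\ee},W_k^{1-\ee}]$. This gives
\[
  \homega_2(\xi)\leq\liminf_{k\to\infty}\frac{\nu_k+\ee}{1-\ee}\AND
  \omega_2(\xi)\leq\limsup_{k\to\infty}\frac{\nu_k+\ee}{(1-\ee)r_k}.
\]
By Lemma~\ref{lem:root} and \eqref{eq:l=1}, for large $k$ the number $\alpha=\alpha_{k-1}$ satisfies $H(\alpha)\leq W_{k-1}^{1+\ee}$ and $H(\alpha)|\xi-\alpha|\leq W_k^{-\nu_k+\ee}$. We use it first for all $X\in[W_{k-1}^{1+\ee},W_k^{1+\ee}]$, then at $X=W_{k-1}^{1+\ee}$. This gives
\[
  \homega_2^*(\xi)\geq\liminf_{k\to\infty}\frac{\nu_k-\ee}{1+\ee}\AND
  \omega_2^*(\xi)\geq\limsup_{k\to\infty}\frac{\nu_k-\ee}{(1+\ee)r_k},
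\]
the last bound being infinite if $\sigma=0$. Let $\ee\to0$ and apply \eqref{eq:star}.
\end{proof}

\subsection{Simultaneous approximation}\label{sub:sim}

Put $\kappa:=1-\delta+\sigma$. For $(k,\ell)\in\II$ we have $W_k=W_{k+1}^{r_{k+1}}\geq Y_{k,\ell}^{r_{k+1}}$, so \eqref{eq:Q} implies
\begin{equation}\label{eq:kappa}
  |Q_{k,\ell}(\xi)|\leq Y_{k,\ell}^{-\kappa+o(1)}.
\end{equation}

\begin{lemma}\label{lem:points}
Let $\mu>1/\kappa$. Every primitive $\bx\in\bZ^3$ of large enough norm with $L(\bx)\leq\norm\bx^{-\mu}$ is equal to $\pm\by_{k,\ell}$ for some $(k,\ell)\in\II$.
\end{lemma}

\begin{proof}
Fix $\ee>0$ such that $\theta:=(1+\ee)/\mu<\kappa$. As $\xi$ is irrational, we may define $T$ by $L(\bx)=T^{-1-\ee}$. Then $\norm\bx\leq T^\theta$, so $T$ is large. If a pair $(k,\ell)\in\II$ satisfies
\begin{equation}\label{eq:T}
  Y_{k,\ell-1}\leq T<Y_{k,\ell},
\end{equation}
then $k$ is large, and \eqref{eq:dot}, \eqref{eq:Q} and \eqref{eq:kappa} give
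\[
  |Q_{k,\ell}\cdot\bx|\leq T^{\theta-\kappa+o(1)}+T^{-\ee+o(1)}<1,
\]
that is, $Q_{k,\ell}\cdot\bx=0$.

Now choose $k$ with $W_k\leq T<W_{k+1}$. Since $Y_{k,0}=W_{k-1}$ and $Y_{k,s_{k+1}}=W_{k+1}$, some pair $(k,\ell)$ satisfies \eqref{eq:T}. So does the pair $(k+1,1)$. Thus $\bx$ is orthogonal to both $Q_{k,\ell}$ and $Q_{k+1,1}=P_k$, whence $\bx=\pm\by_{k,\ell}$.
\end{proof}

\begin{proposition}\label{prop:lambda}
We have $1-\delta\leq\lambda_2(\xi)\leq\max(1-\delta,1/\kappa)$. If $1/\kappa<1-\delta$, then $\hlambda_{\min}(\xi)=(1-\delta)(1+\sigma)/(2+\sigma)$.
\end{proposition}

\begin{proof}
In the definitions of $\lambda_2(\xi)$ and $\hlambda_\mu(\Xi)$ we may restrict to primitive points. The lower bound for $\lambda_2(\xi)$ follows from \eqref{eq:y}. If $\mu>\max(1-\delta,1/\kappa)$, then Lemma~\ref{lem:points} and \eqref{eq:y} show that $L(\bx)\leq\norm\bx^{-\mu}$ has only finitely many primitive solutions. So $\lambda_2(\xi)\leq\mu$, which proves the upper bound.

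Suppose now that $1/\kappa<\mu<1-\delta=\lambda_2(\xi)$. List the $\by_{k,\ell}$ and the $Y_{k,\ell}$ in the order of $\II$ as $(\by_i)$ and $(Y_i)$. If $Y_i=Y_{k,\ell}$, then $Y_{i+1}=W_kY_i$, so $(Y_i)$ is increasing. By Lemma~\ref{lem:points} and \eqref{eq:y}, the primitive solutions of $L(\bx)\leq\norm\bx^{-\mu}$ are exactly the points $\pm\by_i$, up to finitely many exceptions. Fix a small $\ee>0$ and let $i$ be large. For $X\in[Y_i^{1+\ee},Y_{i+1}^{1+\ee}]$, the solution $\by_i$ has norm at most $X$. For $X=Y_{i+1}^{1-\ee}$, no $\by_j$ with $j>i$ has norm at most $X$, so every solution of norm at most $X$ satisfies $L(\bx)\geq Y_i^{\delta-1+o(1)}$. Letting $\ee\to0$, we obtain
\[
  \hlambda_\mu(\Xi)=(1-\delta)\liminf_{i\to\infty}\frac{\log Y_i}{\log Y_{i+1}}
  =(1-\delta)\liminf_{(k,\ell)\in\II}\frac{\ell+r_k}{\ell+1+r_k}
  =(1-\delta)\frac{1+\sigma}{2+\sigma},
\]
since for fixed $k$ the quotient is smallest at $\ell=1$. This value does not depend on $\mu$, so it is $\hlambda_{\min}(\xi)$.
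\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

Let $\xi\in\Sturm(\us)$, and let $\delta$ be given by Proposition~\ref{prop:est}. Proposition~\ref{prop:omega} and \eqref{eq:nu} give $\omega_2$, $\omega_2^*$, $\homega_2$ and $\homega_2^*$, and \eqref{eq:jarnik} then gives $\hlambda_2$. The formula for $\homega_2(\xi)$ shows that $\delta$ does not depend on the choice of $(w_k)$. The number $1-h(\sigma)$ is the positive root of $z(z+\sigma)=1$. Hence $\delta\leq h(\sigma)$ is equivalent to $1/\kappa\leq1-\delta$, and likewise with strict inequalities. The assertions on $\lambda_2$ and $\hlambda_{\min}$ thus follow from Proposition~\ref{prop:lambda}.

\medskip

It remains to prove the density. Take integers $t\geq2$ and $0\leq q\leq t\sigma/(1+\sigma)$, and define $(w_k)$ by the recurrence in \ref{c1}, starting from
\[
  w_0=\begin{pmatrix}2^t+1&2^q\\1&0\end{pmatrix}\AND
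  w_1=\begin{pmatrix}2^t+3&2^q\\1&0\end{pmatrix}.
\]
Then $\det(w_0w_1-w_1w_0)=2^{q+2}$, so \ref{c1} holds.

Let $m$ be a product of $n\geq1$ factors equal to $w_0$ or $w_1$. Its entries are non-negative. As in each factor, its first row dominates the second entrywise, and its first column dominates the second. So $\norm m$ is the upper left entry of $m$. This gives \ref{c2} with $c=1$, as well as $2^{tn}\leq\norm m\leq2^{(t+2)n}$. Moreover $|\det m|=2^{qn}$, and $m\equiv\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)\pmod 2$ if $q\geq1$. Hence $m$ is primitive. It follows that $H(w_k)\to\infty$ and
\begin{equation}\label{eq:dens}
  \frac q{t+2}\leq\frac{\log D(w_k)}{\log H(w_k)}\leq\frac qt,
\end{equation}
which implies \ref{c4}.

To obtain \ref{c3}, attach to $m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ the map $f_m(z)=(c+dz)/(a+bz)$. Then $f_{mm'}=f_m\circ f_{m'}$, and the fixed points of $f_m$ are roots of $U(m)$. Both $f_{w_0}$ and $f_{w_1}$ map $[0,1]$ into itself, with Lipschitz constant at most $1/4$. So the intervals $f_{w_k}([0,1])$, $k\geq1$, are nested and shrink to a point $\xi$. The $k$-th interval contains a fixed point $z_k$ of $f_{w_k}$. Therefore $|P_k(\xi)|\leq3\norm{P_k}\,|\xi-z_k|=o(\norm{P_k})$.

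We have checked \eqref{eq:hyp}. By Lemma~\ref{lem:poly}, $\xi$ is neither rational nor quadratic. Thus $\xi\in\Sturm(\us)$, and $q/(t+2)\leq\delta(\xi)\leq q/t$ by \eqref{eq:dens}. Given $\delta_0\in[0,\sigma/(1+\sigma)]$, we take $q=\lfloor t\delta_0\rfloor$ and let $t\to\infty$. Then $\delta(\xi)\to\delta_0$. \qed

\end{document}
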